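# An exact tree-based scan statistic for time-to-event outcomes with unequal follow-up

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tree-based scan statistics (TBSSs) screen thousands of related outcomes for drug harms and gain power by exploiting the dependence among them. With time-to-event data they are calibrated by permutation, which requires comparable follow-up in the two exposure groups. We show that the false alert probability can otherwise tend to one. We then construct a log-rank scan that controls the family-wise error rate at every sample size, for any difference in follow-up, any dependence among outcomes, and node-specific washout. This guarantee costs no power asymptotically. When the expected number of events per node is large compared with $\log^7(dn)$, for $d$ nodes and $n$ patients, the scan reproduces the alerts of an oracle that knows the joint law of the statistics. The key step is an identity that writes the whole vector of log-rank statistics as a martingale with known conditional laws, indexed by censoring times. We also give a valid scan for washout and multiple events that needs only aggregate counts.

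## 1 Introduction

Tree-based scan statistics (TBSSs) compare two exposure groups at every node of an outcome hierarchy and refer each comparison to the null distribution of the largest one (Kulldorff et al., 2003; Wang et al., 2018). Nodes overlap, and patients often have several diagnoses. Accounting for this dependence is a main advantage of a TBSS over a Bonferroni correction.

Russo et al. (2026) extended TBSSs to time-to-event outcomes. Their *coxTBSS* permutes exposure labels, so it accommodates multiple events per patient and node-specific washout. It requires patients to be exchangeable, including their lengths of follow-up. Their parametric scans avoid permutation but assume independent leaves, and they leave open how to handle node-specific washout without permuting patients. Follow-up often ends when treatment stops, and it then differs between drugs. This raises a basic question: can a scan keep exact error control under unequal follow-up, while using both event timing and the dependence among outcomes in full?

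Existing methods provide only part of this.

- Permutation max-T procedures are exact and adapt to dependence when the groups are exchangeable (Westfall and Young, 1993; Romano and Wolf, 2005; Meinshausen et al., 2011).
- Under unequal censoring, studentized permutation tests are justified asymptotically (Neuhaus, 1993; Ditzhaus and Friedrich, 2020). Small-sample tests that condition on risk sets or impute censored data carry no finite-sample guarantee (Heinze et al., 2003; Wang et al., 2010).
- Log-rank test martingales are valid in finite samples, but treat one outcome at a time (ter Schure et al., 2024; de Roos and Jacobs, 2026).
- Log-rank processes of dependent outcomes are martingales in different filtrations, and their joint theory is asymptotic (Wei and Lachin, 1984).

We answer the question affirmatively. Ordering patients by the end of follow-up yields one filtration in which all null log-rank statistics are martingales and the joint law of each increment is known (Proposition 2). From this we build a scan with strong finite-sample control of the family-wise error rate, or FWER (Theorem 1). It asymptotically matches the oracle step-down scan (Theorem 2). To our knowledge, no earlier procedure for dependent censored outcomes has both properties. We also give two ways to handle node-specific washout without permutation (Propositions 3 and 4).

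Several ingredients are borrowed. Successive conditioning on unordered sets underlies conformal martingales (Vovk, 2021) and the nested randomization tests of Zhang and Zhao (2021). Censoring martingales are familiar from inverse probability weighting (Robins and Rotnitzky, 1992). Tracking a conditional rejection probability is used by Müller and Schäfer (2004), Koning and van Meer (2025), and, for a bounded mean, Martinez-Taboada and Ramdas (2026). Our smoothing argument follows Chernozhukov et al. (2013). The aim of combining finite-sample validity with efficiency follows Romano and Wolf (2000).

Section 2 sets out the problem. Section 3 introduces the scans, and Section 4 studies power. Section 5 discusses limitations. All proofs are in the supplementary material.

## 2 Tree-based scan statistics with censored outcomes

Let $\mathcal G$ be a set of $d$ nodes. We place no restriction on the hierarchy, so multiaxial systems such as MedDRA are covered. Patient $i\in\{1,\dots,n\}$ has exposure $A_i\in\{0,1\}$ and is followed until a recorded time $C_i\in(0,\tau]$. We treat all $(A_i,C_i)$ as fixed and arbitrary. We take $n\ge3$ and write $L=\log(dn)$.

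The *record* of patient $i$ is $X_i=(X_{ig})_{g\in\mathcal G}\in[0,\infty]^d$, where $X_{ig}$ is the time of the first event in node $g$. We set $X_{ig}=0$ if the washout rule excludes the patient from node $g$. Ties are allowed. For $t>0$, we observe

$$N_{ig}(t)=1\{0<X_{ig}\le t\wedge C_i\},\qquad Y_{ig}(t)=1\{X_{ig}\wedge C_i\ge t\}.$$

Let $N_g$ and $Y_g$ be the sums over patients. Integrals run over $(0,t]$, and $0/0=0$. The pooled Nelson–Aalen estimator, the residuals and the log-rank (Cox score) statistic are

$$\widehat\Lambda_g(t)=\int_0^t\frac{dN_g}{Y_g},\qquad M_{ig}(t)=N_{ig}(t)-\int_0^tY_{ig}\,d\widehat\Lambda_g,\qquad U_g=\sum_iA_iM_{ig}(\tau).$$

We scan for large values of $U_g$. A two-sided scan is obtained by including each node twice, with opposite signs.

### 2.1 Family-wise error rate control

For $I\subseteq\mathcal G$, let $X_{i,I}=(X_{ig})_{g\in I}$, and consider the hypothesis

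$$H_I:\quad X_{1,I},\dots,X_{n,I}\text{ are exchangeable}.$$

It holds when patients are independent, censoring is independent of the records within each arm, and the joint law of the outcomes in $I$ is the same in both arms. It says nothing about nodes outside $I$ or about the distribution of follow-up.

A procedure *controls the FWER at level* $\alpha$ if, for every $I$ such that $H_I$ holds, the probability of an alert in $I$ is at most $\alpha$. Permutation achieves this when follow-up is exchangeable as well. That extra condition cannot be dropped.

**Proposition 1.** *There is a sequence of studies, with independent patients and identically distributed records, in which* coxTBSS *with a fixed number $R\ge1/\alpha$ of patient-level permutations raises an alert with probability tending to one.*

## 3 Exact tree-based scan statistics

### 3.1 The log-rank statistic in order of censoring

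Number the patients so that $C_1\le\dots\le C_n$, breaking ties without reference to the records. Write $M_i=(M_{ig})_g$ and $U=(U_g)_g$. Define

$$n_k=n-k+1,\qquad \bar A_k=\frac1{n_k}\sum_{i\ge k}A_i,\qquad w_k=A_k-\bar A_{k+1}\quad(k<n),$$

$$r_{ik}=M_i(C_k)-\frac1{n_k}\sum_{j\ge k}M_j(C_k)\qquad(i\ge k).$$

The list $r_{kk},\dots,r_{nk}$ contains the centered residual vectors of the patients still followed when patient $k$ leaves. Every entry is observed.

Let $\mathcal H_k^I$ be generated by the functions of $(X_{1,I},\dots,X_{n,I})$ that are invariant under permutations of patients $k,\dots,n$. These $\sigma$-fields increase with $k$.

**Proposition 2.** *For every data set,*

$$U=\sum_{k=1}^{n-1}w_k\,r_{kk}.\tag{1}$$

*On the coordinates in $I$, the vectors $r_{jj}$ for $j<k$ and the unordered lists $\{r_{ij}\}_{i\ge j}$ for $j\le k$ are $\mathcal H_k^I$-measurable. Under $H_I$, conditionally on $\mathcal H_k^I$, the vector $r_{kk,I}$ is a uniform draw from the list $\{r_{ik,I}\}_{i\ge k}$.*

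Thus each increment has a known joint law over all null nodes. The law of the sum remains unknown, because later lists depend on who left earlier. The next construction overcomes this.

### 3.2 The exact TBSS

A *plan* is a guess at the covariance of each increment. It consists of scales $s_g>0$ and positive semidefinite matrices $\widetilde\Sigma_1,\dots,\widetilde\Sigma_{n-1}$. It must be independent of the analyzed records, and we condition on it. It may come from historical data or from held-out patients. A wrong plan affects only power.

With division taken coordinatewise, put

$$\xi_{ik}=w_kr_{ik}/s,\qquad S_k=\sum_{j\le k}\xi_{jj},\qquad Z=S_{n-1}=U/s.$$

Let $\widetilde G_k\sim\mathcal N(0,\widetilde\Sigma_k)$ be independent, and let $\widetilde W=\sum_k\widetilde G_k$.

Fix $\varepsilon\in(0,\alpha/2)$ and $\delta>0$, and set $\beta=L/\delta$. Fix a nondecreasing $C^3$ function $\psi$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Let $c_\psi$ bound the absolute values of its first three derivatives. Define

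$$F_I(x)=\frac1\beta\log\sum_{g\in I}e^{\beta x_g},\qquad \phi_{I,c}(x)=\psi\Big(\frac{F_I(x)-c}{\delta}\Big).$$

Since $0\le F_I(x)-\max_Ix_g\le\delta$,

$$1\{\max_Ix_g\ge c+\delta\}\le\phi_{I,c}(x)\le1\{\max_Ix_g>c-\delta\}.\tag{2}$$

Let $\tilde q_I$ be the smallest $q$ with $\Pr(\max_I\widetilde W_g>q)\le\alpha-2\varepsilon$. Set

$$f_I=\varepsilon+\phi_{I,\tilde q_I+\delta},\qquad V_k^I(x)=\mathbb E\,f_I\Big(x+\sum_{j>k}\widetilde G_j\Big)\quad(0\le k<n).$$

Apart from the floor $\varepsilon$, $V_k^I$ is a smoothed probability, under the plan, that the scan will end in an alert.

> **Algorithm 1: *exactTBSS***
>
> **Input:** patient-level data, a plan, and $\alpha,\varepsilon,\delta$.
>
> **Procedure:**
> 1. For each nonempty $I\subseteq\mathcal G$, compute
> $$E_I=\prod_{k=1}^{n-1}\frac{V_k^I(S_{k-1}+\xi_{kk})}{n_k^{-1}\sum_{i\ge k}V_k^I(S_{k-1}+\xi_{ik})}.\tag{3}$$
> 2. Raise an alert at $g$ if $E_I\ge1/\alpha$ for every $I$ containing $g$.

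Each factor compares the patient who actually left with all those who could have left. Step 2 is the closure principle (Marcus et al., 1976). The global null can be tested with $E_{\mathcal G}$ alone.

**Theorem 1.** *For every sample size, hierarchy, follow-up pattern and plan, $\mathbb E[E_I]=1$ under $H_I$. Consequently,* exactTBSS *controls the FWER at level $\alpha$.*

The theorem remains true if each $V_k^I$ is replaced by any positive function of the coordinates in $I$ that is fixed in advance, such as a Monte Carlo approximation. It also covers propensity score strata. If records are exchangeable within strata, we compute the increments within each stratum and process the strata one after another.

### 3.3 The step-down TBSS

The enumeration of subsets can be avoided by a single check. Write $\|\cdot\|$ for the largest absolute entry of a vector or matrix. Let $v_k^2=\|\widetilde\Sigma_k\|$, and define

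$$\widehat\Sigma_k=\frac1{n_k}\sum_{i\ge k}\xi_{ik}\xi_{ik}^\top,\qquad \hat\theta_k=\max_g\frac1{n_k}\sum_{i\ge k}e^{2\beta\|\xi_{ik}\|}|\xi_{ik,g}|^3,\qquad \tilde\theta_k=4v_k^3e^{3\beta v_k\sqrt L+4\beta^2v_k^2},$$

$$B=\sum_{k<n}b_k,\qquad b_k=\frac{2c_\psi\beta}{\delta}\Big\{\|\widehat\Sigma_k-\widetilde\Sigma_k\|+\beta(\hat\theta_k+\tilde\theta_k)\Big\}.\tag{4}$$

> **Algorithm 2: *stepdownTBSS***
>
> **Input:** $Z$, $B$, the plan, and $\alpha,\varepsilon,\delta$.
>
> **Procedure:**
> 1. If $B>\varepsilon^2$, stop. Otherwise set $I=\mathcal G$.
> 2. Raise an alert at every $g\in I$ with $Z_g\ge\tilde q_I+2\delta$, and remove these nodes from $I$.
> 3. Repeat step 2 until no node is removed.

**Proposition 3.** *For every data set, each alert of* stepdownTBSS *is an alert of* exactTBSS. *Hence* stepdownTBSS *controls the FWER at level $\alpha$.*

The algorithm permutes no patients. It needs polynomially many arithmetic operations and at most $d$ Gaussian quantiles.

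### 3.4 The episode TBSS

When only aggregate counts can be shared, a simpler valid scan is available for one-sided alternatives.

Use $(A_i,C_i)$ to divide the patients into $J$ strata of similar follow-up. Stratum $j$ has $\nu_j$ patients, of whom $\nu_{j1}$ are exposed. Truncate its records at its shortest follow-up time.

An *episode* is a patient and a time $t>0$ within that window for which $\omega=\{g:X_{ig}=t\}$ is nonempty. We call $\omega$ its *signature*. Washout is already reflected in $\omega$, and the signatures of one patient are disjoint. The input consists of the number $K_{j\omega}$ of episodes with signature $\omega$, and the number $O_{jg}$ of exposed patients with an event in node $g$, for each stratum $j$.

Let $T_g$ be any nondecreasing function of $(O_{1g},\dots,O_{Jg})$. The function may depend on the design and on the pooled counts of node $g$. Choose $\pi_j$ from the design, and generate replicates

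$$O^*_{jg}=\sum_{\omega\ni g}O^*_{j\omega},\qquad O^*_{j\omega}\sim\text{Binomial}(K_{j\omega},\pi_j)\ \text{independently}.$$

Let $T_g^*$ be the resulting statistics, and set

$$\mathtt{pv}_g=\Pr{}^*\big(\max_hT_h^*\ge T_g\big),\qquad \gamma=\prod_j\Pr\{\text{Binomial}(\nu_j,\pi_j)\ge\nu_{j1}\}.$$

**Proposition 4.** *If $\gamma>0$, raising an alert whenever $\mathtt{pv}_g\le\gamma\alpha$ controls the FWER at level $\alpha$.*

Hoeffding's inequality gives $\gamma\ge1-\varepsilon$ for the choice

$$\pi_j=\min\Big[1,\ \frac{\nu_{j1}}{\nu_j}+\Big\{\frac{\log(J/\varepsilon)}{2\nu_j}\Big\}^{1/2}\Big].$$

Signatures can therefore be treated as independent leaves, even though one patient may contribute several. This scan discards comparisons between follow-up strata, and we claim no efficiency for it.

## 4 Power

We now show that the scans of Sections 3.2 and 3.3 lose nothing asymptotically. Let $P=(P_0,P_1)$ be the laws of a record in the two arms. These laws, the hierarchy and the design may all change with $n$. Put

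$$\lambda_g=\max_aP_a(0<X_g\le\tau),\qquad D=n\min_g\lambda_g.$$

The plan uses $m$ further patients from each arm, all followed until $\tau$. Let $\widetilde P=(\widetilde P_0,\widetilde P_1)$ be their empirical laws.

**Assumption 1.** *All records are independent, with law $P_a$ in arm $a$. For a constant $\kappa>0$, each arm has at least $\kappa n$ analyzed patients with $C_i=\tau$, and $P_a(X_g>\tau)\ge\kappa$ for all $a$ and $g$. Moreover, $m\le n$ and*

$$\rho:=\Big(\frac{L^7}{D}\Big)^{1/2}+\Big(\frac{nL^5}{mD}\Big)^{1/2}\longrightarrow0.$$

Outcomes may be rare, hazards need not be proportional or continuous, and the correlation matrix may be singular.

For any pair of laws $Q=(Q_0,Q_1)$, let $\mathbb E_Q$ denote expectation when $X_i\sim Q_{A_i}$. Define

$$\Lambda_g^Q(t)=\int_0^t\frac{d\,\mathbb E_QN_g}{\mathbb E_QY_g},\qquad M_g^Q(t;X)=1\{0<X_g\le t\}-\Lambda_g^Q(t\wedge X_g).$$

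Let $\Gamma_k^Q$ be the covariance matrix of $M^Q(C_k;X)$ when $X\sim\bar A_kQ_1+(1-\bar A_k)Q_0$. Set

$$(\sigma_g^Q)^2=\sum_kw_k^2\,\Gamma^Q_{k,gg},\qquad \Sigma^Q_{k,gh}=\frac{w_k^2\,\Gamma^Q_{k,gh}}{\sigma^Q_g\sigma^Q_h},$$

replacing a zero scale by one. Our plan is $s=\sigma^{\widetilde P}$ and $\widetilde\Sigma_k=\Sigma_k^{\widetilde P}$.

The oracle knows $P$. Write $\sigma=\sigma^P$, let $W\sim\mathcal N(0,\sum_k\Sigma^P_k)$, and let $q_I(a)$ be the upper $a$-quantile of $\max_IW_g$. The *oracle scan at level $a$* starts from $I=\mathcal G$ and repeatedly flags and removes the nodes with $U_g/\sigma_g\ge q_I(a)$.

**Theorem 2.** *Suppose Assumption 1 holds. Take $\delta=\varepsilon/\sqrt L$, where $\varepsilon\to0$ and $\rho/\varepsilon^5\to0$.*

*(a) Fix any $\alpha'\in(0,\alpha)$. With probability tending to one, every alert of the oracle scan at level $\alpha'$ is an alert of* stepdownTBSS, *and hence of* exactTBSS.

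*(b) Uniformly over $x$ and over sets $I$ on which $P_0$ and $P_1$ have the same joint law,*

$$\Pr\big(\max_IU_g/\sigma_g\le x\big)-\Pr\big(\max_IW_g\le x\big)\longrightarrow0.$$

*(c) Let $\Delta_g$ be the total variation distance between the laws of $X_g$ in the two arms. Suppose that $mL^2/n\to0$ and that $\Delta_g=O(\sqrt{\lambda_gL/n})$ uniformly in $g$. Then (a) and (b) still hold when the oracle uses the log-rank statistics $U^+$ of the whole cohort, including the planning patients.*

Part (a) holds for alternatives of any size. Part (b) says that the oracle's thresholds are asymptotically the true null quantiles, so its error budget is fully spent. In particular, under the global null the FWER of our scans is at most $\alpha$ for every $n$ and tends to $\alpha$.

Part (c) says that holding out patients has no asymptotic cost for effects on the scale of the detection threshold. A suitable $m$ exists whenever $L^7/D\to0$.

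## 5 Discussion

Unequal follow-up can invalidate a permutation scan. It does not prevent exact simultaneous inference, and it imposes no asymptotic price for exactness. The reason is that, under the null, the patient who leaves at each censoring time is a uniform draw from those still observed.

Our results have limitations. The end of follow-up must be recorded even after an event, as it usually is for nonfatal outcomes in claims data. The null hypotheses concern the joint law of a set of nodes, as they do for permutation methods. We assume that confounding is absent or has been removed by stratification.

Theorem 1 and Propositions 3 and 4 need no minimum number of events, but Theorem 2 does. We have not optimized its exponent or the constants in (4), and the check $B\le\varepsilon^2$ will pass only in very large studies. We report no simulations. For sparse nodes, the episode TBSS is the more practical of our procedures. Whether an exact scan can match the oracle when such nodes dominate the hierarchy remains open.

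## Supplementary Material

### S1 Proof of Proposition 1

Let $n$ be a multiple of 8, and let $\tau=2$. Half of the patients are exposed. All comparators and $n/8$ exposed patients are followed until time 2, and the others until time 1.

Scan $d=n$ leaves. Independently and with probability $n^{-2/3}$, each patient has one event. Its leaf is uniform, and its time is uniform on $(0,2]$. There are no other events.

With probability tending to one, no leaf has two events and some exposed patient has an observed event in $(1,2]$. For a leaf with one observed event, the partial likelihood ratio statistic is $2\log(1/p)$, where $p$ is the share of the risk set in that patient's arm. The observed maximum is therefore $2\log5$.

Only two risk sets occur: all patients, and the $5n/8$ patients followed until time 2. After a uniform permutation, the exposed share in each tends to $1/2$ in probability. Hence all $R$ permuted maxima are below $2\log3$ with probability tending to one. The smallest p-value is then $1/(R+1)\le\alpha$. ∎

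### S2 Proofs of Proposition 2 and Theorem 1

For real numbers $x_i$, let $\bar x_k$ be the mean of $x_k,\dots,x_n$. The updating formula for a sample covariance is

$$\sum_{i\ge k}(A_i-\bar A_k)x_i-\sum_{i>k}(A_i-\bar A_{k+1})x_i=w_k(x_k-\bar x_k).$$

Summing over $k\ge j$ gives

$$\sum_{i\ge j}(A_i-\bar A_j)x_i=\sum_{k=j}^{n-1}w_k(x_k-\bar x_k).\tag{5}$$

Take $x_i=M_{ig}(C_j)-M_{ig}(C_{j-1})$, with $C_0=0$. These increments vanish for $i<j$. They sum to zero because $\sum_iM_{ig}\equiv0$. The left side of (5) is therefore $\sum_iA_ix_i$. Summing over $j$ and interchanging the sums over $j$ and $k$ proves (1).

Patients $k,\dots,n$ are all followed until at least $C_k$. Permuting their records leaves $N_g$, $Y_g$ and $\widehat\Lambda_g$ unchanged on $(0,C_k]$. For each $j\le k$, it therefore permutes the vectors $r_{ij}$ with $i\ge k$ and fixes those with $j\le i<k$. This proves the measurability claims.

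Let $\zeta$ be bounded and $\mathcal H_k^I$-measurable, and let $h$ be bounded. Under $H_I$, swapping records $k$ and $i\ge k$ gives

$$\mathbb E[\zeta\,h(r_{kk,I})]=\mathbb E[\zeta\,h(r_{ik,I})].$$

Averaging over $i\ge k$ completes the proof of Proposition 2.

In (3), the first $k-1$ factors, the $k$th denominator and $S_{k-1,I}$ are all $\mathcal H_k^I$-measurable. By Proposition 2, the $k$th factor has conditional mean one. Hence $\mathbb E[E_I]=1$. An alert in $I$ requires $E_I\ge1/\alpha$, so Markov's inequality proves Theorem 1. ∎

### S3 Proof of Proposition 3

For a law $\mu$ on $\mathbb R^d$, write $\theta(\mu)=\max_g\int e^{2\beta\|v\|}|v_g|^3\,\mu(dv)$.

**Lemma S1.** *For centered laws $\mu$ and $\mu'$, and for all $I$, $c$ and $y$,*

$$\Big|\int\phi_{I,c}(y+v)\,(\mu-\mu')(dv)\Big|\le\frac{2c_\psi\beta}{\delta}\Big\{\|\mathrm{Cov}\,\mu-\mathrm{Cov}\,\mu'\|+\beta\,\theta(\mu)+\beta\,\theta(\mu')\Big\}.$$

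*Proof.* Put $p_g(y)=e^{\beta y_g}/\sum_{h\in I}e^{\beta y_h}$ for $g\in I$. The gradient of $F_I$ is $p$, and its Hessian is $\beta\{\mathrm{diag}(p)-pp^\top\}$. Since $1/\delta\le\beta$, the absolute entries of the Hessian of $\phi_{I,c}$ sum to at most

$$c_\psi(\delta^{-2}+2\beta/\delta)\le3c_\psi\beta/\delta.$$

The first three derivatives of $F_I$ in direction $v$ are the mean, $\beta$ times the variance, and $\beta^2$ times the third central moment of $v_g$ under $p$. The third directional derivative of $\phi_{I,c}$ is therefore bounded in absolute value by

$$c_\psi\big(\delta^{-3}+3\beta\delta^{-2}+8\beta^2\delta^{-1}\big)\sum_gp_g|v_g|^3\le\frac{12c_\psi\beta^2}{\delta}\sum_gp_g|v_g|^3.$$

For $0\le u\le1$, we have $p_g(y+uv)\le e^{2\beta\|v\|}p_g(y)$. So the remainder of the second-order Taylor expansion at $y$ has $\mu$-integral at most $2c_\psi\beta^2\theta(\mu)/\delta$ in absolute value. The same holds for $\mu'$. The constant terms cancel and the linear terms vanish, which proves the lemma. ∎

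Gaussian concentration and the bound $\mathbb E\|\widetilde G_k\|\le v_k\sqrt{2L}$ give

$$\mathbb Ee^{4\beta\|\widetilde G_k\|}\le\exp\big(4\beta v_k\sqrt{2L}+8\beta^2v_k^2\big).$$

Also $\mathbb E\widetilde G_{k,g}^6\le15v_k^6$. By Cauchy–Schwarz, the law of $\widetilde G_k$ has $\theta\le\tilde\theta_k$.

Apply Lemma S1 to the uniform law on $\{\xi_{ik}\}_{i\ge k}$ and the law of $\widetilde G_k$, at the point $y=S_{k-1}+\sum_{j>k}\widetilde G_j$. Averaging over these Gaussian vectors gives, for every $I$,

$$\Big|\frac1{n_k}\sum_{i\ge k}V_k^I(S_{k-1}+\xi_{ik})-V_{k-1}^I(S_{k-1})\Big|\le b_k.\tag{6}$$

Because $V_{k-1}^I\ge\varepsilon$, the $k$th denominator in (3) is at most $e^{b_k/\varepsilon}V_{k-1}^I(S_{k-1})$. By (2) and the definition of $\tilde q_I$, we have $V_0^I(0)\le\alpha-\varepsilon$. The product telescopes to give

$$E_I\ge e^{-B/\varepsilon}\frac{f_I(Z)}{\alpha-\varepsilon}.$$

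If $B\le\varepsilon^2$ and $\max_IZ_g\ge\tilde q_I+2\delta$, then $f_I(Z)=1+\varepsilon$. In that case

$$E_I\ge\frac{1-\varepsilon^2}{\alpha-\varepsilon}\ge\frac1\alpha.$$

Now suppose Algorithm 2 flags $g$, and let $I\ni g$. Consider the first round in which a node of $I$ is removed. The current set $I'$ contains $I$, so

$$\max_IZ_h\ge\tilde q_{I'}+2\delta\ge\tilde q_I+2\delta.$$

Thus $E_I\ge1/\alpha$ for every $I\ni g$. ∎

### S4 Proof of Proposition 4

Assume $H_I$, and condition on the unordered truncated $I$-records in each stratum. We may then regard the records as fixed and the exposed patients as a uniformly chosen subset of size $\nu_{j1}$, independently across strata.

Restricting the maximum in $\mathtt{pv}_g$ to $I$ can only lower the p-value. The replicate law on $I$ depends only on the intersections $\omega\cap I$, which are now fixed. So an alert in $I$ implies the event

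$$\mathcal R=\bigcup_{g\in I}\{T_g\in\mathcal U\},\qquad \mathcal U=\big\{t:\Pr{}^*(\max_IT_h^*\ge t)\le\gamma\alpha\big\}.$$

The set $\mathcal U$ is a fixed upper half-line. Hence $\mathcal R$ is increasing in the exposure labels, and $\Pr^*(\mathcal R)\le\gamma\alpha$.

Let $\Pr^\pi$ give the patients independent Bernoulli$(\pi_j)$ labels. With probability $\gamma$, every stratum receives at least $\nu_{j1}$ exposed labels. Given the totals, the exposed sets are uniform. Monotonicity therefore gives $\Pr^\pi(\mathcal R)\ge\gamma\Pr(\mathcal R)$.

We pass from $\Pr^\pi$ to $\Pr^*$ one patient at a time, giving that patient's episodes independent labels. Fix all the other labels. The patient's signatures are disjoint, so the indicator of $\mathcal R^c$ is a constant times $\prod_eh_e(a_e)$. Here $a_e$ is the label of episode $e$, and each $h_e$ is nonnegative and nonincreasing. The association inequality of Chebyshev and Harris (1960) gives

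$$\mathbb E\prod_eh_e(a)\ge\prod_e\mathbb E\,h_e(a)$$

for a common Bernoulli label $a$. Each replacement can thus only increase the probability of $\mathcal R$. Therefore

$$\gamma\Pr(\mathcal R)\le\Pr{}^\pi(\mathcal R)\le\Pr{}^*(\mathcal R)\le\gamma\alpha.\qquad∎$$

### S5 Proof of Theorem 2

Write

$$a_k=\frac{nL}{n_kD},\qquad \eta=\Big(\frac{nL}{mD}\Big)^{1/2},$$

so that $L^2\eta\le\rho$ and $\sqrt{L/D}\le\eta$. The symbol $\lesssim$ hides constants that do not depend on $n$, and $n$ is assumed large.

We apply Bernstein's inequality to a number of events that is polynomial in $dn$, each with failure probability a sufficiently large negative power of $dn$. All bounds below then hold together on an event $\Omega$ of probability at least $1-n^{-2}$.

**Step 1: cumulative hazards.** Consider a sum of at most $2n$ independent processes with values in $[0,1]$, all monotone in the same direction. Suppose its mean is at most $h$, where $h\ge L$. Its uniform deviation from its mean is $\lesssim\sqrt{hL}$. To see this, apply Bernstein's inequality at $O(n)$ points, including one-sided limits, between which the mean changes by at most one. Then use monotonicity.

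It follows that

$$\sup_t|N_g-\mathbb E_PN_g|\lesssim\sqrt{n\lambda_gL},\qquad \sup_t|Y_g-\mathbb E_PY_g|\lesssim\sqrt{nL}.$$

Assumption 1 gives $\mathbb E_PY_g\gtrsim n$ on $(0,\tau]$, and so $Y_g\gtrsim n$. We have

$$\widehat\Lambda_g-\Lambda_g^P=\int\frac{d(N_g-\mathbb E_PN_g)}{\mathbb E_PY_g}+\int\Big(\frac1{Y_g}-\frac1{\mathbb E_PY_g}\Big)dN_g.$$

Integrate the first term by parts, and use $N_g(\tau)\lesssim n\lambda_g$ in the second.

The same argument applies to $(m/n)\mathbb E_{\widetilde P}N_g$ and $(m/n)\mathbb E_{\widetilde P}Y_g$. These are sums of $2m$ independent monotone processes, and $m\lambda_g\ge L$. We obtain

$$\sup_t|\widehat\Lambda_g-\Lambda_g^P|\lesssim\sqrt{\lambda_gL/n},\qquad \sup_t|\Lambda_g^{\widetilde P}-\Lambda_g^P|\lesssim\sqrt{\lambda_gL/m}.\tag{7}$$

All three cumulative hazards are $\lesssim\lambda_g$ at $\tau$. In particular, all residuals are bounded.

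**Step 2: scales.** Under either arm, $\mathbb E|M_g^P|\lesssim\lambda_g$ and $\mathbb E(M_g^P)^2\lesssim\lambda_g$. Hence $\sigma_g^2\lesssim n\lambda_g$.

For the reverse bound, consider the first $\lfloor\kappa n/2\rfloor$ indices $k$ with $C_k=\tau$. For these, $\bar A_k$ and $\bar A_{k+1}$ lie in $[\kappa/2,1-\kappa/2]$, so $|w_k|\ge\kappa/2$.

Every value of $M_g^P(\tau;X)$ on $\{0<X_g\le\tau\}$ exceeds its value on $\{X_g>\tau\}$ by at least one. Under the mixture, these two events have probabilities at least $\kappa\lambda_g/2$ and $\kappa$. Thus $\Gamma^P_{k,gg}\ge\kappa^2\lambda_g/2$ for these $k$, and $\sigma_g^2\asymp n\lambda_g$.

**Step 3: covariances.** The vectors $M^P(C_k;X_i)$, $i\ge k$, are independent. The average of the laws of these $X_i$ is the mixture that defines $\Gamma_k^P$. A product $M_g^PM_h^P$ is bounded and has second moment $\lesssim\sqrt{\lambda_g\lambda_h}$.

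By Bernstein's inequality, the empirical second moments have error $\lesssim\sqrt{\lambda_g\lambda_h}\,(\sqrt{a_k}+a_k)$. The empirical means have error

$$\lesssim\sqrt{\lambda_gL/n_k}+\min(1,L/n_k)\lesssim\sqrt{\lambda_ga_k}.$$

By (7), replacing $\Lambda^P$ by $\widehat\Lambda$ changes coordinate $g$ of each residual by $\lesssim\sqrt{\lambda_gL/n}$. By Cauchy–Schwarz, this changes each empirical covariance by $\lesssim\sqrt{\lambda_g\lambda_ha_k}$.

Let $\widehat\Gamma_k=n_k^{-1}\sum_{i\ge k}r_{ik}r_{ik}^\top$. The preceding bounds give the first inequality below. The second follows by the same argument applied to the two planning samples:

$$|\widehat\Gamma_{k,gh}-\Gamma^P_{k,gh}|\lesssim\sqrt{\lambda_g\lambda_h}\,(\sqrt{a_k}+a_k),\qquad |\Gamma^{\widetilde P}_{k,gh}-\Gamma^P_{k,gh}|\lesssim\sqrt{\lambda_g\lambda_h}\,\eta.$$

Combining these with Step 2 and $|w_k|\le1$ gives

$$|s_g/\sigma_g-1|\lesssim\eta,\qquad \|\widetilde\Sigma_k-\Sigma_k^P\|\lesssim\frac\eta n,\qquad \|\widehat\Sigma_k-\widetilde\Sigma_k\|\lesssim\frac{\sqrt{a_k}+a_k+\eta}{n}.\tag{8}$$

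Moreover,

$$\frac1n\sum_k(\sqrt{a_k}+a_k)\lesssim\sqrt{L/D}+L^2/D\lesssim\eta.$$

**Step 4: the bound on $B$.** We have $\|\xi_{ik}\|\lesssim D^{-1/2}$ and $v_k^2\lesssim1/n$. Since $\beta=L^{3/2}/\varepsilon$ and $D\le n$, the exponents in $\hat\theta_k$ and $\tilde\theta_k$ tend to zero uniformly. Therefore

$$\hat\theta_k\lesssim\frac{1+a_k}{n\sqrt D},\qquad \tilde\theta_k\lesssim n^{-3/2}.$$

Substituting these bounds and (8) in (4) gives

$$B\lesssim\frac{L^2\eta}{\varepsilon^2}+\frac{L^{7/2}}{\varepsilon^3\sqrt D}\lesssim\frac{\rho}{\varepsilon^3}=o(\varepsilon^2).\tag{9}$$

The same bound holds if the plan is replaced by the true values $(\sigma,\Sigma_k^P)$.

**Step 5: part (a).** We use Nazarov's inequality (Chernozhukov et al., 2017). For a centered Gaussian vector $W$ with unit variances, all $x$, and all $u>0$,

$$\Pr\big(x<\max_IW_g\le x+u\big)\le u\big(\sqrt{2\log d}+2\big).\tag{10}$$

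Condition on the plan. Replace the summands of $\widetilde W$ one at a time by independent $\mathcal N(0,\Sigma^P_k)$ vectors. Lemma S1 and (8) show that, on $\Omega$,

$$\sup_{I,c}\big|\mathbb E\phi_{I,c}(\widetilde W)-\mathbb E\phi_{I,c}(W)\big|\lesssim\rho/\varepsilon^3.$$

Let $u=o(L^{-1/2})$ be positive and deterministic. By (2) and (10), uniformly in $I$,

$$\Pr\big\{\max_I\widetilde W_g>q_I(\alpha')-u\big\}\le\alpha'+O\{(u+\delta)\sqrt L\}+o(1).$$

The right side is eventually below $\alpha-2\varepsilon$. Hence

$$\tilde q_I\le q_I(\alpha')-u\quad\text{for all }I.\tag{11}$$

We have $|q_I(\alpha')|\lesssim\sqrt L$. By (8), the inequality $U_g/\sigma_g\ge q_I(\alpha')$ implies $Z_g\ge q_I(\alpha')-O(\eta\sqrt L)$. Both $\delta$ and $\eta\sqrt L$ are $o(L^{-1/2})$. So (11) gives, for all $I$ and $g$,

$$U_g/\sigma_g\ge q_I(\alpha')\ \Longrightarrow\ Z_g\ge\tilde q_I+2\delta.\tag{12}$$

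By (9), Algorithm 2 passes its check on $\Omega$. Let $I$ be the set remaining when it stops. Suppose the oracle removes a node of $I$, and consider the first round in which it does. Its current set contains $I$, so the removed node $g\in I$ satisfies $U_g/\sigma_g\ge q_I(\alpha')$. By (12), Algorithm 2 would also remove $g$, which is a contradiction. This proves (a).

**Step 6: part (b).** Use the true values $(\sigma,\Sigma_k^P)$ as the plan, and build $V_k$ from $\phi_{I,c}$ in place of $f_I$. Since $H_I$ holds, Proposition 2 identifies

$$\mathbb E[V_k(S_k)\mid\mathcal H_k^I]-V_{k-1}(S_{k-1})$$

with the difference inside the absolute value in (6). This difference is at most $b_k$ in absolute value, and it is also at most one. Summing over $k$, taking expectations and using (9), we obtain

$$\big|\mathbb E\phi_{I,c}(U/\sigma)-\mathbb E\phi_{I,c}(W)\big|\lesssim\rho/\varepsilon^3+n\Pr(\Omega^c)\longrightarrow0,$$

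uniformly in $I$ and $c$. Inequalities (2) and (10) then prove (b).

**Step 7: part (c).** Fix $g$ and omit it from the notation. Let $p^+(t)$ be the exposed share of the whole cohort's risk set. Define the residuals of the planning patients using $\widehat\Lambda$ from the analyzed patients.

Over the whole cohort, $\sum_i(A_i-p^+)Y_i=0$. Over the analyzed patients, $\sum_iM_i=0$. Therefore

$$U^+-U=\sum_{i\ \mathrm{planning}}\int_0^\tau(A_i-p^+)\,dM_i.$$

On $\Omega$, the process $p^+$ is a ratio of two monotone functions, each $\lesssim n$, with denominator $\gtrsim n$. Its total variation is thus $\lesssim1$.

Put $F_a(t)=P_a(0<X\le t)$ and $\bar F_a(t)=P_a(X\ge t)$, and use tildes for their empirical versions. Integration by parts gives

$$|U^+-U|\lesssim m\max_a\sup_t\Big|\widetilde F_a(t)-\int_0^t\widetilde{\bar F}_a\,d\widehat\Lambda\Big|.$$

By Step 1, replacing the three empirical quantities by $F_a$, $\bar F_a$ and $\Lambda^P$ costs $\lesssim\sqrt{\lambda L/m}$.

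Let $n^{(a)}(t)$ count the analyzed patients in arm $a$ who are followed until at least $t$, and put $b=1-a$. Then

$$dF_a-\bar F_a\,d\Lambda^P=\frac{n^{(b)}\,(\bar F_b\,dF_a-\bar F_a\,dF_b)}{n^{(0)}\bar F_0+n^{(1)}\bar F_1}.$$

This measure has total variation $\lesssim\Delta_g$. Consequently,

$$\frac{|U_g^+-U_g|}{\sigma_g}\lesssim\sqrt{\frac{mL}{n}}+\frac{m\Delta_g}{\sqrt{n\lambda_g}}=o(L^{-1/2}),$$

uniformly in $g$. This error is absorbed by $u$ in (11) for part (a), and by (10) for part (b). ∎

## References

Chernozhukov, V., Chetverikov, D., and Kato, K. (2013). Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. *Annals of Statistics*, 41, 2786–2819.

Chernozhukov, V., Chetverikov, D., and Kato, K. (2017). Detailed proof of Nazarov's inequality. arXiv:1711.10696.

de Roos, D. and Jacobs, T. (2026). Test martingales for right-censored data. arXiv:2612.12826.

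Ditzhaus, M. and Friedrich, S. (2020). More powerful logrank permutation tests for two-sample survival data. *Journal of Statistical Computation and Simulation*, 90, 2209–2227.

Harris, T. E. (1960). A lower bound for the critical probability in a certain percolation process. *Proceedings of the Cambridge Philosophical Society*, 56, 13–20.

Heinze, G., Gnant, M., and Schemper, M. (2003). Exact log-rank tests for unequal follow-up. *Biometrics*, 59, 1151–1157.

Koning, N. W. and van Meer, S. (2025). Anytime validity is free: inducing sequential tests. arXiv preprint.

Kulldorff, M., Fang, Z., and Walsh, S. J. (2003). A tree-based scan statistic for database disease surveillance. *Biometrics*, 59, 323–331.

Marcus, R., Peritz, E., and Gabriel, K. R. (1976). On closed testing procedures with special reference to ordered analysis of variance. *Biometrika*, 63, 655–660.

Martinez-Taboada, D. and Ramdas, A. (2026). Gaussian-efficient testing by betting on the mean of bounded data. arXiv:2608.21694.

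Meinshausen, N., Maathuis, M. H., and Bühlmann, P. (2011). Asymptotic optimality of the Westfall–Young permutation procedure for multiple testing under dependence. *Annals of Statistics*, 39, 3369–3391.

Müller, H.-H. and Schäfer, H. (2004). A general statistical principle for changing a design any time during the course of a trial. *Statistics in Medicine*, 23, 2497–2508.

Neuhaus, G. (1993). Conditional rank tests for the two-sample problem under random censorship. *Annals of Statistics*, 21, 1760–1779.

Robins, J. M. and Rotnitzky, A. (1992). Recovery of information and adjustment for dependent censoring using surrogate markers. In *AIDS Epidemiology: Methodological Issues*. Birkhäuser.

Romano, J. P. and Wolf, M. (2000). Finite sample nonparametric inference and large sample efficiency. *Annals of Statistics*, 28, 756–778.

Romano, J. P. and Wolf, M. (2005). Exact and approximate stepdown methods for multiple hypothesis testing. *Journal of the American Statistical Association*, 100, 94–108.

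Russo, M., Hahn, G., Huybrechts, K. F., and Wang, S. V. (2026). A tree-based scan statistic for database studies with time-to-event outcomes. arXiv:2609.38582.

ter Schure, J., Pérez-Ortiz, M. F., Ly, A., and Grünwald, P. (2024). The anytime-valid logrank test: error control under continuous monitoring with unlimited horizon. *New England Journal of Statistics in Data Science*, 2, 190–214.

Vovk, V. (2021). Testing randomness online. *Statistical Science*, 36, 595–611.

Wang, R., Lagakos, S. W., and Gray, R. J. (2010). Testing and interval estimation for two-sample survival comparisons with small sample sizes and unequal censoring. *Biostatistics*, 11, 676–692.

Wang, S. V., Maro, J. C., Baro, E., et al. (2018). Data mining for adverse drug events with a propensity score-matched tree-based scan statistic. *Epidemiology*, 29, 895–903.

Wei, L. J. and Lachin, J. M. (1984). Two-sample asymptotically distribution-free tests for incomplete multivariate observations. *Journal of the American Statistical Association*, 79, 653–661.

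Westfall, P. H. and Young, S. S. (1993). *Resampling-Based Multiple Testing*. Wiley.

Zhang, Y. and Zhao, Q. (2021). Multiple conditional randomization tests for lagged and spillover treatment effects. arXiv:2104.10618.
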